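\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
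\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Zero-level integrable modules with arbitrary multiplicities]{Zero-level integrable modules with arbitrary weight multiplicities over twisted affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple integrable weight modules of level zero over every twisted affine Lie superalgebra that has nonsingular roots, with no assumption on the dimensions of the weight spaces. Such a module is either a submodule of the loop module of a finite dimensional module, or it is induced from a simple loop module over the even part whose central character satisfies no linear recurrence. Modules of the first kind are admissible and parabolically induced. Modules of the second kind are not parabolically induced, and all their nonzero weight spaces are infinite dimensional. They exist exactly when the even part of the underlying finite dimensional superalgebra has a nonzero center.
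\end{abstract}

\maketitle

\section{Introduction}

Most classification results for weight modules over affine Lie (super)algebras concern \emph{finite weight} modules, that is, modules whose weight spaces are finite dimensional. The simple integrable finite weight modules over affine Lie algebras were found by Chari and Pressley \cite{C,CP1,CP3}. At level zero, untwisted affine Lie superalgebras are treated in \cite{RZ,WZ}. For finite weight modules that are not integrable, see \cite{CFR,HL,Y}.

Let $\LL=\LL_0\oplus\LL_1$ be a twisted affine Lie superalgebra with imaginary roots $\Z\delta$. Kiamehr, Eswara Rao and Yousofzadeh \cite{KRY} proved that a simple integrable finite weight $\LL$-module of level zero is parabolically induced from a simple module over $\bigoplus_{k\in\Z}\LL^{k\delta}$. They also described the inducing modules. In type $A(2m,2n)^{(4)}$ their description assumes that the module is \emph{admissible}, meaning that its weight multiplicities are bounded. Finite multiplicities are part of their definition of integrability. In general this is a real restriction: at nonzero level, even affine Lie algebras have simple integrable modules with infinite dimensional weight spaces \cite{CP2,GZ}.

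In this paper we remove the restriction. We call a weight module integrable as soon as the real root vectors act on it locally nilpotently. Assume that $\LL$ has nonsingular roots, and let $\sG$ be the finite dimensional superalgebra from which $\LL$ is built. Theorem~\ref{main} shows that the simple integrable modules of level zero form two families:
\begin{itemize}
\item[(I)] the simple submodules of loop modules of finite dimensional simple modules;
\item[(II)] the full induced modules $U(\LL)\ot_{U(\LL_0)}Y$, where $Y$ is a simple submodule of a loop module over $\LL_0$ whose central character satisfies no linear recurrence.
\end{itemize}
If $\sG_0$ is semisimple, the second family is empty. Then every simple integrable module of level zero is admissible, and the theorem of \cite{KRY} holds without its finite weight hypothesis. For all other types we obtain counterexamples to the unrestricted statement, and (II) lists all of them. In every type considered, one nonzero finite dimensional weight space forces admissibility. The types without nonsingular roots are not covered; see Remark~\ref{limit}.

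Without finite multiplicities there is no evident highest weight vector, so we argue differently from \cite{KRY}. We restrict a module to the currents that vanish at a generic point $t=z$. A simple module is then either induced from the even part or, in a precise sense, primitive. In the primitive case a hidden level appears at $z$. It must vanish, because the invariant form has opposite signs on two simple ideals of $\sG_0$.

Several of the ingredients are known ideas. Separating terms by means of root vectors of very large degree is close to the techniques of \cite{CP2,GZ}. Subsection~\ref{dich} follows the pattern of Blattner's theory of induced representations \cite{B}. We use the nilpotency theorem of Lepowsky and Primc \cite{LP}. The last two steps of Proposition~\ref{even} adapt arguments of Dong, Li and Mason \cite{DLM} and of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}.

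Section~2 fixes the notation and collects elementary facts. Section~3 studies the simple integrable modules over the centerless core of $\LL$. Section~4 restores the degree derivation and proves the main theorem.

\section{Preliminaries}

\subsection{Conventions}
We work over $\C$. Modules over Lie superalgebras and their submodules are $\Z_2$-graded, and homomorphisms are even. For a field $K\supseteq\C$, a subscript $K$ denotes extension of scalars. By Dixmier's lemma, a simple module over a Lie superalgebra of countable dimension has only scalar endomorphisms. It therefore stays simple after extension of scalars.

We use two standard facts about a Lie algebra $\fa$.
\begin{itemize}
\item[(F1)] If $\fn$ is an ideal and $x_1,\dots,x_s$ is a basis of $\fa$ modulo $\fn$, then $U(\fa)=\sum U(\fn)x_1^{j_1}\cdots x_s^{j_s}$. So if $\fn v=0$ and the $x_i$ act locally nilpotently, then $U(\fa)v$ is finite dimensional.
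\item[(F2)] Let $\fa$ be generated by a set $\Sigma$ of $\ad$-nilpotent elements. Then $\fa$ is spanned by the conjugates of $\Sigma$ under the group generated by the $\exp(\lambda\ad y)$, $\lambda\in\C$, $y\in\Sigma$, since their span is an ideal. If the elements of $\Sigma$ act locally nilpotently on a module, so do these conjugates.
\end{itemize}

\subsection{Twisted affine Lie superalgebras}
Throughout, $\LL$ is one of the superalgebras in the following table, with $m,n\geq1$. These are the twisted affine Lie superalgebras with nonsingular roots \cite{vdL,KRY}. Each is built from a simple Lie superalgebra $\sG$ and an automorphism $\sigma$ of order $l$. Here $\mathfrak{sl}(p|p)$ is to be read as $\mathfrak{psl}(p|p)$. We write $\sG_0=\sS\oplus\sZ$, with $\sS$ semisimple and $\sZ$ the center.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Type & $\sG$ & $l$ & $\dim\sZ$\\ \hline
$A(2m,2n-1)^{(2)}$ & $\mathfrak{sl}(2m+1|2n)$ & $2$ & $1$\\
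$A(2m-1,2n-1)^{(2)}$, $(m,n)\neq(1,1)$ & $\mathfrak{sl}(2m|2n)$ & $2$ & $1-\delta_{m,n}$\\
$A(2m,2n)^{(4)}$ & $\mathfrak{sl}(2m+1|2n+1)$ & $4$ & $1-\delta_{m,n}$\\
$D(m+1,n)^{(2)}$ & $\mathfrak{osp}(2m+2|2n)$ & $2$ & $0$\\ \hline
\end{tabular}
\end{center}

The following properties are read off from the matrix realizations.
\begin{itemize}
\item[(G1)] The supertrace form $(\cdot,\cdot)$ is nondegenerate and $\sigma$-invariant. The automorphism $\sigma$ acts by $-1$ on $\sZ$ and preserves a Cartan subalgebra $H$. No root of $\sS$ vanishes on $\fh:=H^\sigma$, so $\sS$ has $\sigma$-stable Borel subalgebras. Each simple ideal of $\sS$ is $\sigma$-stable, except in type $D(2,n)^{(2)}$, where $\sigma$ interchanges the two ideals of $\mathfrak{so}(4)$.
\item[(G2)] In type $D$, $\sG_1$ is a nontrivial simple $\sS$-module. In the types $A$, $\sG_1=\sG_+\oplus\sG_-$, where $\sG_\pm$ are abelian $\sG_0$-submodules interchanged by $\sigma$. Over $\sS$ they are nontrivial, simple and not isomorphic.
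\item[(G3)] If $(e,h,f)$ is the $\mathfrak{sl}_2$-triple of a long root of a simple ideal of $\sS$, then
\[(\ad e)^2y=-2\frac{(e,y)}{(e,f)}\,e\qquad(y\in\sG).\]
The number $(e,f)$ is positive for some simple ideals and negative for the others, and both signs occur.
\end{itemize}

Fix a primitive $l$-th root of unity $\zeta$. The centerless core of $\LL$ is
\[\fg:=\bigoplus_{j\in\Z}\{x\in\sG\mid\sigma x=\zeta^jx\}\ot t^j,\]
and $\LL=\fg\oplus\C c\oplus\C d$, with $c$ central and $d=t\,\frac{d}{dt}$. Weights are taken with respect to $\fh\oplus\C c\oplus\C d$. We write $R$ for the root system. Level zero means that $c$ acts by $0$. Put
\[u:=t^l,\qquad A:=\C[u^{\pm1}].\]
Then $\fg$ is a perfect Lie superalgebra, free of finite rank over $A$. We have $\fg_0=\fs\oplus\fz$, where $\fs$ and $\fz$ are the twisted loop algebras of $\sS$ and $\sZ$.

For a simple ideal $\sK$ of $\sS$, the twisted loop algebra $\fb$ of $\sB:=\sK+\sigma\sK$ is called a \emph{component} of $\fs$. The algebra $\fs$ is the direct sum of its components. Let $\hat\fb$ be the central extension of $\fb$ defined by the cocycle
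\[\psi(x\ot t^i,y\ot t^j):=\tfrac{i}{l}\,\delta_{i+j,0}(x,y).\]
It is the derived algebra of an affine Kac--Moody algebra; see \cite[Thm.~8.5]{K}, and note that $\fb\simeq\sK[t^{\pm1}]$ if $\sigma\sK\neq\sK$. We choose Chevalley generators $x_i^\pm,h_i$ such that the subalgebra $\hat\fb^+$ generated by the $x_i^+$ lies in nonnegative degrees and contains all elements of positive degree. The real root vectors of the components generate $\fs$. They are exactly the even real root vectors of $\LL$. If $x$ is one of them, so is $u^nx$ for every $n\in\Z$.

\subsection{Integrable modules and loop modules}

\begin{deft}
A module over $\fs$, $\fg_0$ or $\fg$, or a weight module over $\LL$, is \emph{integrable} if the real root vectors of $\fs$ act on it locally nilpotently. No condition is imposed on multiplicities.
\end{deft}

Odd real root vectors then also act locally nilpotently, because $2x^2=[x,x]$ is zero or an even real root vector.

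\begin{lem}\label{basic}
Let $\fa$ be $\fs$ or $\fg$.
\begin{itemize}
\item[(i)] $\fs$ is spanned by elements $x$ such that all $u^nx$, $n\in\Z$, act locally nilpotently on every integrable module.
\item[(ii)] A finite dimensional $\fa$-module is killed by $p\fa$ for some $0\neq p\in A$.
\item[(iii)] A simple integrable $\fa$-module killed by $p\fa$, $0\neq p\in A$, is finite dimensional.
\end{itemize}
\end{lem}

\begin{proof}
(i) Apply (F2) to the real root vectors. The automorphisms in (F2) are $A$-linear.

(ii) Let $\mathfrak j$ be the annihilator. The $A$-module $A\mathfrak j$ has finite codimension, so it contains some $p\fa$ with $p\neq0$. Then $p\fa=[\fa,p\fa]\sub[\fa,A\mathfrak j]=[\fa,\mathfrak j]\sub\mathfrak j$.

(iii) For $\fa=\fs$ use (i) and (F1). For $\fa=\fg$, the module is finitely generated over $\fg_0$, so it has a simple $\fg_0$-quotient $N$. The central subalgebra $\fz$ acts on $N$ by scalars, so $N$ is finite dimensional by the first case. Our module embeds in the module coinduced from $N$ along $\fg_0/p\fg_0\sub\fg/p\fg$, which is finite dimensional.
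\end{proof}

On a finite dimensional simple $\fg_0$-module $N$, the subalgebra $\fz$ acts by a functional $\chi\in\fz^*$. Every functional occurs. We call $N$ \emph{recurrent} if $\chi(p\fz)=0$ for some $0\neq p\in A$. This is automatic when $\sZ=0$.

For a $\fg$-module $M$ and $b\in\C$, the \emph{loop module} is the $\LL$-module $L_b(M):=M\ot\C[\tau^{\pm1}]$ on which $c=0$ and
\[x(v\ot\tau^j)=xv\ot\tau^{i+j}\quad(x\in\fg\text{ of degree }i),\qquad d(v\ot\tau^j)=(b+j)\,v\ot\tau^j.\]
The same formulas turn a $\fg_0$-module $N$ into an $\LL_0$-module $L_b(N)$.

\section{Simple integrable modules over the centerless core}

\subsection{The generic point}
Let $k\supseteq\C$ be a field, $K:=k(z)$, and
\[\ep:=u-z^l\in A_K.\]
Evaluation $x\mapsto x(z)$ at $t=z$ maps $\fg_K$ onto $\sG_K$, with kernel $\ep\fg_K$. If $W$ is a module over $\sG$ or over one of its subalgebras, currents act on $W_K$ through this evaluation.

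\begin{Pro}\label{key}
Let $M$ be an integrable $\fs_k$-module and $q\geq1$. Every nonzero $\ep^q\fs_K$-submodule $S$ of $M_K$ contains a nonzero $\fs_K$-submodule.
\end{Pro}

\begin{proof}
By induction on $q$, it suffices to find a nonzero $\ep^{q-1}\fs_K$-submodule of $S$. Put $\fn:=\ep^q\fs_K$.

Let $x$ be as in Lemma~\ref{basic}(i). We first find a nonzero $\fn$-submodule of $S$ that is stable under $\ep^{q-1}x$. Pick $0\neq v\in S\cap M[z]$, and pick $n\geq1$ such that $v$ has degree less than $ln$ in $z$. For an indeterminate $\xi$, put
\[y(\xi):=(u^n-\xi)^qx.\]
The coefficients of $y(\xi)$ commute and act locally nilpotently. So there is a largest $j\geq0$ with $y(\xi)^jv\neq0$ in $M[z,\xi]$. Differentiating $y(\xi)^{j+1}v=0$ with respect to $\xi$ gives
\[\big((u^n-\xi)^{q-1}x\big)\,y(\xi)^jv=0.\]
The substitution $\xi=z^{ln}$ is injective on polynomials of degree less than $ln$ in $z$. Hence $v':=y(z^{ln})^jv$ is nonzero. It lies in $S$, because $y(z^{ln})\in\fn$. It is killed by $(u^n-z^{ln})^{q-1}x$, which is a nonzero multiple of $\ep^{q-1}x$ modulo $\fn$. As $\fn$ is an ideal, $U(\fn)v'$ is stable under $\ep^{q-1}x$.

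Now choose such elements $x_1,\dots,x_s$ forming a basis of $\fs_K/\ep\fs_K$, and put $y_i:=\ep^{q-1}x_i$. The previous paragraph gives nonzero $\fn$-submodules $S\supseteq S_1\supseteq\dots\supseteq S_s$ with $y_iS_i\sub S_i$. Then $y_1^{j_1}\cdots y_s^{j_s}S_s\sub S$ for all exponents. By (F1), $U(\ep^{q-1}\fs_K)S_s\sub S$.
\end{proof}

\begin{cor}\label{cor}
Let $M$ be as above, let $S$ be a nonzero $\fs_K$-submodule of $M_K$, and let $W$ be a finite dimensional $\sS$-module.
\begin{itemize}
\item[(a)] If finitely many $K$-linear maps $S\to M_K$ commute with $\ep^q\fs_K$, then they commute with $\fs_K$ on some nonzero $\fs_K$-submodule of $S$.
\item[(b)] If $W=\sS W$, every $\fs_K$-homomorphism $W\ot S\to M_K$ vanishes on $W\ot v$ for some $0\neq v\in S$.
\item[(c)] If $W$ is simple, every nonzero $\fs_K$-submodule $T$ of $W\ot S$ contains $W\ot v$ for some $0\neq v\in S$.
\end{itemize}
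\end{cor}

\begin{proof}
(a) Apply Proposition~\ref{key} to the joint graph of the maps, inside a direct sum of copies of $M_K$.

(b) Let $\varphi$ be the homomorphism. The maps $v\mapsto\varphi(w\ot v)$, $w\in W$, commute with $\ep\fs_K$. On the submodule given by (a) we get $\varphi(x(z)w\ot v)=0$ for all $x\in\fs_K$.

(c) On $\ep\fs_K$, the diagonal action agrees with the action on the second factor. By Proposition~\ref{key}, the largest subspace $T'\sub T$ stable under $1\ot\fs_K$ is nonzero. For $x\in\fs_K$, the space $(x(z)\ot1)T'$ lies in $T$ and is stable under $1\ot\fs_K$, so it lies in $T'$. By Burnside's theorem, $T'=W\ot S'$ for a subspace $S'\neq0$.
\end{proof}

From now on $k=\C$ unless stated otherwise. We write $\gamma$ for the automorphism $z\mapsto\zeta z$ of $K$, and also for the semilinear automorphisms it induces on $\fg_K$ and $M_K$. It fixes $\ep$, and $(\gamma x)(z)=\sigma^{-1}\gamma(x(z))$.

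\subsection{Induced and primitive modules}\label{dich}
Put
\[\fp:=(\fg_0)_K+\ep\fg_K,\]
so that $\fg_K/\fp=(\sG_1)_K$. We call a simple $\fg$-module $M$ \emph{primitive} if $M_K$ is simple over $\fp$.

We need a family of operators on induced modules. Let $\cE$ be the finite dimensional $\sG$-module dual to $U(\sG)/U(\sG)\sG_0$. Let $\cE_j$ consist of the functionals vanishing on the elements of filtration degree less than $j$. Then $\sG\cE_j\sub\cE_{j-1}$. Fix a $\sG_0$-stable complement $\Theta\simeq\sG_1^*$ of $\cE_2$ in $\cE_1$.

Let $\fq$ be $\fp$ or $(\fg_0)_K$. Let $S$ be a $\fq$-module and $I:=\Ind_\fq^{\fg_K}S$. The $\fq$-homomorphism $\cE\ot S\to S$, $\phi\ot v\mapsto\phi(1)v$, induces a homomorphism $\cE\ot I\simeq\Ind(\cE\ot S)\to I$. So each $\phi\in\cE_K$ defines an operator $\phi_z$ on $I$. These operators are determined by
\begin{equation}\label{ops}
[x,\phi_z]=(x(z)\phi)_z\quad(x\in\fg_K),\qquad\phi_zv=\phi(1)v\quad(v\in S).
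\end{equation}

Let $F_0=S\sub F_1\sub\cdots$ be the PBW filtration of $I$, with $F_j/F_{j-1}=\Lambda^j(\fg_K/\fq)\ot S$. Induction on $j$ using \eqref{ops} shows that $\phi_zF_j\sub F_{j-i}$ for $\phi\in\cE_i$. It also shows that, for $\theta\in\Theta$, the map $F_j/F_{j-1}\to F_{j-1}/F_{j-2}$ induced by $\theta_z$ is, up to sign, contraction with the functional $x\mapsto\theta(x(z))$. For $\fq=\fp$ it follows that
\begin{equation}\label{lower}
\text{if $j\geq1$ and $v\in F_j\setminus F_{j-1}$, then $\theta_zv\in F_{j-1}\setminus F_{j-2}$ for some $\theta\in\Theta$.}
\end{equation}
The same holds for $\fq=(\fg_0)_K$ and $S=N_K$, provided that $v\in\Ind_{\fg_0}^\fg N$. Indeed, the coefficients in $z$ of the functionals $x\mapsto\theta(x(z))$ separate the points of $\fg_1$.

\begin{Pro}\label{local}
Let $M$ be a simple integrable $\fg$-module that is not primitive. Then $M_K=\Ind_\fp^{\fg_K}S$ for a $\fp$-submodule $S$ of $M_K$.
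\end{Pro}

\begin{proof}
Let $\cW$ be the set of finite dimensional simple $\sG_0$-modules, of either parity. Its members are simple over $\sS$. Their tensor products and duals, as well as the modules $\Lambda^j\sG_1$, are direct sums of members of $\cW$.

\smallskip\noindent\textbf{Step 1.} \emph{$M_K$ has a simple $\fp$-submodule.}
The module $M_K$ is simple over $\fg_K$ and finitely generated over $\fp$. So it has a simple $\fp$-quotient $Y$, and it embeds in the module coinduced from $Y$. The latter has a finite $\fp$-filtration with quotients $W\ot Y$, $W\in\cW$. Hence some nonzero $\fp$-submodule $S$ of $M_K$ embeds in some $W\ot Y$. The adjoint map $W^*\ot S\to Y$ vanishes on no subspace $W^*\ot v$ with $v\neq0$. By Corollary~\ref{cor}(c) it is injective. Thus $W^*\ot S\simeq Y$, and $S$ is simple.

For $W\in\cW$ we now have
\begin{equation}\label{homs}
W\ot S\text{ is simple over }\fp,\qquad\Hom_\fp(W\ot S,M_K)=0\ \text{ if }\dim W>1.
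\end{equation}
Indeed, let $T\sub W\ot S$ be a nonzero submodule. Then $\{v\in S\mid W\ot v\sub T\}$ is a submodule of $S$, and it is nonzero by Corollary~\ref{cor}(c). This proves the first claim. The second follows from the first and Corollary~\ref{cor}(b).

Put $I:=\Ind_\fp^{\fg_K}S$. It has finite length over $\fp$, with composition factors of the form $W\ot S$. Suppose that the surjection $I\to M_K$ is not injective. We show that $S=M_K$, which contradicts our hypothesis.

\smallskip\noindent\textbf{Step 2.} \emph{For some simple summand $W$ of $\sG_1$, the subspace $S$ is stable under all $x\in\fg_K$ with $x(z)\in W_K$.}
The kernel contains a simple $\fp$-submodule $T$, and $T\not\sub F_0$. Let $j$ be minimal with $T\sub F_j$. By \eqref{homs}, $\Theta\ot T$ is semisimple. If $j\geq2$, then by \eqref{lower} its image in $I$ contains a simple submodule that lies in $F_{j-1}$ but not in $F_{j-2}$. Repeating this, we find a simple submodule $T'\sub F_1$ that embeds in $F_1/F_0=\sG_1\ot S$.

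In the types $A$, the modules $\sG_+\ot S$ and $\sG_-\ot S$ are not isomorphic. Otherwise there would be a nonzero map $\sG_-^*\ot\sG_+\ot S\to S$, which (G2) and \eqref{homs} exclude. So in every type the image of $T'$ is $W\ot S$, for a simple summand $W$ of $\sG_1$. By \eqref{homs}, $T'$ maps to zero in $M_K$. This proves the claim, and it finishes the proof in type $D$.

\smallskip\noindent\textbf{Step 3.} \emph{The types $A$.}
Let $\fp_\pm$ be the preimage of $(\sG_0+\sG_\pm)_K$ in $\fg_K$. We may assume that $S$ is stable under $\fp_+$. The automorphism $\gamma$ preserves $\fp$ and interchanges $\fp_+$ and $\fp_-$. So $\gamma S$ is a simple $\fp$-submodule of $M_K$ that is stable under $\fp_-$. It is isomorphic to some $W\ot S$, and $\dim W=1$ by \eqref{homs}.

The character $W$ extends by zero to $\sG_0+\sG_-$. Hence the $\fp$-action on $S\simeq W^*\ot\gamma S$ extends to an action $*$ of $\fp_-$. The formula $x\ot v\mapsto xv-x*v$ defines a $\fp$-homomorphism from $(\fp_-/\fp)\ot S=\sG_-\ot S$ to $M_K$. It is zero by \eqref{homs}. So $S$ is stable under $\fp_++\fp_-=\fg_K$, and $S=M_K$.
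\end{proof}

\begin{Pro}\label{induced}
A simple integrable $\fg$-module $M$ that is not primitive is isomorphic to $\Ind_{\fg_0}^\fg N$ for a simple integrable $\fg_0$-module $N$.
\end{Pro}

\begin{proof}
By Proposition~\ref{local}, the operators $\phi_z$ act on $M_K=\Ind_\fp^{\fg_K}S$. By \eqref{lower}, $S$ is the joint kernel of the $\theta_z$, $\theta\in\Theta$. Our main task is to show that $S\cap M\neq0$.

Let $w$ be a second variable, and let $\phi_w$ be the operators obtained by renaming $z$ as $w$. Both families act on the simple module $M':=M\ot\C(z,w)$. Apply Corollary~\ref{cor}(b) with base field $\C(z)$ and variable $w$ to the map $\theta\ot v\mapsto\theta_wv$. It gives a nonzero $v\in S\ot_{\C(z)}\C(z,w)$ killed by all $\theta_w$. On this vector, $\phi_z$ and $\phi_w$ both act by $\phi(1)$. So all supercommutators $[\phi_z,\phi'_w]$ kill $v$. By \eqref{ops} their span is stable under $\ad\fg$, so their joint kernel is a submodule of $M'$. Therefore
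\begin{equation}\label{anti}
[\phi_z,\phi'_w]=0\qquad(\phi,\phi'\in\cE).
\end{equation}

Choose $0\neq g\in\C[z]$ such that $g\phi_z$ maps a generator of $M$ into $M[z^{\pm1}]$ for all $\phi\in\cE$. By \eqref{ops}, it then maps all of $M$ into $M[z^{\pm1}]$. For $\theta$ in a basis of $\Theta$, write $g\theta_z=\sum_n\theta_{(n)}z^n$. By \eqref{anti} the odd operators $\theta_{(n)}$ on $M$ anticommute and have square zero. A given vector is killed by all but finitely many of them. Applying to a nonzero vector a longest product that does not kill it, we obtain a nonzero vector killed by all of them. So the $\fg_0$-module $N:=S\cap M$ is nonzero.

The map $\Ind_{\fg_0}^\fg N\to M$ is surjective. After extension of scalars it commutes with the $\phi_z$, by \eqref{ops}. Suppose its kernel $Z$ is nonzero, and take $0\neq v\in Z\cap F_j$ with $j$ minimal. Then $j\geq1$, and $\theta_zv\in(Z\cap F_{j-1})_K=0$ for all $\theta$. This contradicts \eqref{lower}. So $M\simeq\Ind_{\fg_0}^\fg N$, and $N$ is simple because $M$ is.
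\end{proof}

\subsection{The level at the generic point}\label{level}
In this subsection, $M$ is a simple integrable $\fa$-module, where either $\fa=\fs$, or $\fa=\fg$ and $M$ is primitive. Put $\fn:=\ep\fs_K$ in the first case and $\fn:=\ep\fg_K+\fz_K$ in the second. Then
\begin{equation}\label{nsimple}
M_K\text{ is simple over }\fn.
\end{equation}
Indeed, by Proposition~\ref{key}, a nonzero $\fn$-submodule contains a nonzero $\fs_K$-submodule $T$. As $\fs_K$ normalizes $\fn$, the space $U(\fn)T$ is stable under $\fn+\fs_K$. This algebra is $\fs_K$ in the first case and $\fp$ in the second.

We view the elements of $\fa_K[\ep^{-1}]$ as rational functions of $t$. Such an element lies in $\fa_K$ exactly when it is regular at $t=z$. The residue at $t=z$ identifies $\ep^{-1}\fa_K/\fa_K$ with the adjoint module $\sS_K$, respectively $\sG_K$. Expanding in powers of $z$, with $\ep^{-1}=\sum_{n\geq0}u^{-n-1}z^{ln}$, we let $\fa_K[\ep^{-1}]$ act on $M((z))\supseteq M_K$.

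For $x\in\ep^{-1}\fa_K$ and $y\in\ep\fa_K$, let $\langle x,y\rangle\in K$ be the value of $(x,y)$ at $t=z$. For $\kappa\in\C$, let $\cR_\kappa$ be the space of pairs $(x,X)\in\ep^{-1}\fa_K\times\End_K(M_K)$ such that
\begin{equation}\label{R}
[X,y]=[x,y]+\kappa\langle x,y\rangle\qquad(y\in\ep\fa_K).
\end{equation}
It contains $(x,x)$ for $x\in\fa_K$. By the invariance properties of the form, it is stable under $\gamma$ and under $(x,X)\mapsto([a,x],[a,X])$ for $a\in\fa_K$.

Fix a simple ideal $\sK$ of $\sS$. Let $(e,h,f)$ be the triple of its highest root for a $\sigma$-stable Borel subalgebra. If $\sigma\sK=\sK$, then $\sigma e=\zeta^je$ for some $j$, and we put
\[e_n:=e\ot t^ju^n,\qquad f_n:=f\ot t^{-j}u^n,\qquad\be:=e_0/\ep,\qquad\nu:=l.\]
If $\sigma\sK\neq\sK$, we put $\nu:=1$ and
\[e_n:=(e+(-1)^n\sigma e)\ot t^n,\quad f_n:=(f+(-1)^n\sigma f)\ot t^n,\quad\be:=\frac{e_1+ze_0}{\ep}=\frac{e}{t-z}-\frac{\sigma e}{t+z}.\]
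In both cases the $e_n,f_n$ are real root vectors, and they generate a copy of the loop algebra of $\mathfrak{sl}_2$. The element $\be$ acts on $M((z))$ as $E:=\sum_{n\geq0}e_{-n-1}z^{\nu n}$. Put $\cM_j:=\sum_{i=0}^jE^iM_K$ and $\cM_{-1}:=0$.

\begin{lem}\label{X}
There are an integer $r\geq1$ and a unique operator $X\in\End_K(M_K)$ such that
\begin{equation}\label{defX}
E^rv\equiv rE^{r-1}Xv\pmod{\cM_{r-2}}\qquad(v\in M_K).
\end{equation}
They can be chosen so that $(\be,X)\in\cR_\kappa$ for $\kappa=(r-1)/(e,f)$.
\end{lem}

\begin{proof}
Take $0\neq v\in M$ and $s\geq0$ with $f_0^{s+1}v=e_{-1}^{s+1}v=0$. Consider the integrable $\widehat{\mathfrak{sl}}_2$-module of highest weight $s\Lambda_0+s\Lambda_1$. Over the subalgebra generated by $f_0$ and $e_{-1}$, it is the cyclic module defined by these two relations \cite[Cor.~10.4]{K}. So there is a homomorphism over this subalgebra that sends its highest weight vector to $v$. On an integrable highest weight module of level $2s$ one has $(\sum_{n\in\Z}e_nw^{-n-1})^{2s+1}=0$ \cite{LP}. The $e_n$ commute, and those with $n\geq0$ kill the highest weight vector. Hence $E^{2s+1}v=0$.

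So there is a least $r\geq1$ such that $E^rv\in\cM_{r-1}$ for some $0\neq v\in M_K$. By minimality, $E^{r-1}$ induces an isomorphism $M_K\to\cM_{r-1}/\cM_{r-2}$.

Let $D:=\ad\be$. For $y\in\ep\fa_K$ put $\omega(y):=\langle\be,y\rangle/(e,f)$. Computing polar parts at $t=z$ with (G3), and using $[e,\sigma e]=0$, we find
\[Dy\in\fa_K,\qquad D^2y\in-2\omega(y)\be+\fa_K,\qquad D^iy\in\fa_K\quad(i\geq3).\]
Since $D\fz=0$, this holds for all $y\in\fn$ if we set $\omega(\fz_K)=0$. From $yE^j=\sum_i(-1)^i\binom jiE^{j-i}D^i(y)$ we get, for $y\in\fn$, $v\in M_K$ and $j\geq1$,
\begin{equation}\label{comm}
yE^jv\equiv E^jyv-jE^{j-1}\big(Dy+(j-1)\omega(y)\big)v\pmod{\cM_{j-2}}.
\end{equation}
In particular, every $\cM_j$ is $\fn$-stable, and $\{v\mid E^rv\in\cM_{r-1}\}$ is an $\fn$-submodule of $M_K$. By \eqref{nsimple} it is all of $M_K$. So \eqref{defX} defines a unique $X$. Applying $y$ to \eqref{defX} and using \eqref{comm} gives $Xy-Dy-(r-1)\omega(y)=yX$, which is \eqref{R}.
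\end{proof}

\begin{Pro}\label{primitive}
A primitive integrable $\fg$-module is finite dimensional.
\end{Pro}

\begin{proof}
By (G3), there are simple ideals $\sK,\sK'$ with $(e,f)>0>(e',f')$. Lemma~\ref{X} gives $(\be,X)\in\cR_\kappa$ and $(\be',X')\in\cR_{\kappa'}$, with $\kappa\geq0\geq\kappa'$.

The residues of the first entries of the pairs in $\cR_\kappa$ form a nonzero ideal of $\sG_K$, hence all of $\sG_K$. So $(\be',X'')\in\cR_\kappa$ for some $X''$. Then
\[[X'-X'',y]=(\kappa'-\kappa)\langle\be',y\rangle\qquad(y\in\ep\fg_K).\]
Thus $X'-X''$ commutes with $\ep^2\fs_K$. By Corollary~\ref{cor}(a), it commutes with $\fs_K$ on a nonzero submodule. As $\langle\be',\ep f'_0\rangle\neq0$, we get $\kappa=\kappa'$. Hence $\kappa=0$ and $r=1$, that is, $EM_K\sub M_K$.

The elements of $\ep^{-1}\fg_K$ that preserve $M_K$ form a $\fg_K$-submodule containing $\fg_K$ and $\be$. As $\sG$ is simple, this submodule is $\ep^{-1}\fg_K$. So for $x\in\fg$ and $v\in M$, the series $\sum_{n\geq0}(u^{-n-1}x)v\,z^{ln}$ lies in $M_K$. Clearing its denominator gives $0\neq p\in A$ with $(pu^nx)v=0$ for $n\ll0$. Replacing $t,z,\sigma$ by their inverses changes none of our hypotheses, so we get a similar relation for $n\gg0$.

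Fix $v\neq0$ and an $A$-basis $\{x_i\}$ of $\fg$. There is then a single $p\neq0$ such that $pu^nx_i$ kills $v$ for all $i$ and all large $|n|$. Taking brackets, $p^2u^n[x_i,x_j]$ kills $v$ for all $n$. Since $\fg$ is perfect, the ideal $p^2\fg$ kills $v$, and hence kills $M$. Now apply Lemma~\ref{basic}(iii).
\end{proof}

\subsection{The even part}
For $\fs$ there are no opposite signs to exploit, and another argument is needed.

\begin{Pro}\label{even}
A simple integrable $\fs$-module $M$ is finite dimensional.
\end{Pro}

\begin{proof}
Fix a simple ideal $\sK$, with corresponding $\sB$ and $\fb$. Take $X$ and $\kappa$ from Lemma~\ref{X} with $\fa=\fs$. By Lemma~\ref{basic}(iii), it suffices to show that $p\fb M=0$ for some $0\neq p\in A$.

\smallskip\noindent\textbf{Step 1.} \emph{The action of $\fb$ splits into three parts.}
Let $\cR$ consist of the pairs in $\cR_\kappa$ whose first entry lies in $\ep^{-1}\fb_K$. The residues of $\be$ and $\gamma\be$ generate $\sB_K$ as an ideal, so the projection $\cR\to\ep^{-1}\fb_K$ is onto. By Corollary~\ref{cor}(a) and the simplicity of $M$, its kernel consists of the pairs $(0,\lambda)$ with $\lambda\in K$.

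Put $\rho(a,x):=\Res_{t=z}(da/dt,x)$. The formula
\[a\cdot(x,T):=([a,x],\,[a,T]+\kappa\rho(a,x))\]
defines an action of $\fs_K$ on $\cR$. It preserves $\Delta:=\{(x,x)\mid x\in\fb_K\}$. For $a\in\ep\fs_K$ we have $\rho(a,x)=\langle x,a\rangle$, so $a\cdot\cR\sub\Delta$ by \eqref{R}. Thus $\cR/\Delta$ is an $\sS_K$-module, and it is an extension of $\sB_K$ by $K$. It splits by Weyl's theorem. We obtain a $K$-linear section $x\mapsto(x,X_x)$ such that
\begin{equation}\label{section}
X_x=x\quad(x\in\fb_K),\qquad[a,X_x]=X_{[a,x]}-\kappa\rho(a,x)\quad(a\in\fs_K).
\end{equation}

For $x\in\fb$ and $v\in M$, expand $(x/\ep-X_{x/\ep})v$ at $z=0$ and at $z=\infty$. Let $\pi_+(x)v$ and $-\pi_-(x)v$ be the respective coefficients of $z^{-l}$. Put $\pi_0(x):=x-\pi_+(x)-\pi_-(x)$. Since $(u^n-z^{ln})x/\ep\in\fb_K$, replacing $x$ by $u^nx$ multiplies both expansions by $z^{ln}$. Therefore
\begin{equation}\label{smooth}
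\pi_\pm(u^nx)v=0\qquad\text{for }\pm n\gg0.
\end{equation}
Moreover, $\pi_0(u^nx)v$ is the coefficient of $z^{-l-ln}$ in the difference of the two expansions of the rational function $X_{x/\ep}v$. So $\pi_0(p\fb)v=0$ for some $p\neq0$. From \eqref{section} we get, for $a\in\fs$,
\begin{equation}\label{equiv}
[a,\pi_\pm(x)]=\pi_\pm([a,x])\pm\kappa\psi(a,x),\qquad[a,\pi_0(x)]=\pi_0([a,x]).
\end{equation}
Taking $v\neq0$ and using simplicity, we conclude that $\pi_0(p\fb)=0$ on $M$. It remains to prove that $\pi_\pm=0$.

\smallskip\noindent\textbf{Step 2.} \emph{The three parts commute.}
Let $\pi,\pi'$ be two different maps among $\pi_+,\pi_-,\pi_0$. By \eqref{equiv}, the kernel of $x\ot y\mapsto[\pi(x),\pi'(y)]$ is a $\fb$-submodule of $\fb\ot_\C\fb$. We claim that it contains all $e_i\ot e_j$.

Let $T\in\End_\C(M)$ commute with all $e_n$. Then $T$ commutes with $E$, and hence with $X$, by the uniqueness in \eqref{defX}. It also commutes with $\gamma X\gamma^{-1}$. These two operators differ from $X_\be$ and $X_{\gamma\be}$ by scalars. Each $e_j/\ep$ is a $K$-linear combination of $\be$, $\gamma\be$ and the $e_n$. So $T$ commutes with $X_{e_j/\ep}$, and therefore with $\pi'(e_j)$. By \eqref{equiv} we may take $T=\pi(e_i)$, which proves the claim.

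The $\fb$-submodule $Z$ generated by the $e_i\ot e_j$ is stable under $A\ot A=\C[u_1^{\pm1},u_2^{\pm1}]$. At a point with $u_1\neq u_2$, the fiber of $\fb\ot\fb$ is $\sB\ot\sB$, and $\fb$ acts on it through a surjection onto $\sB\oplus\sB$. So $Z$ maps onto this fiber. By the Nullstellensatz, a power of $u_1-u_2$ kills $(\fb\ot\fb)/Z$. Consequently, for fixed $x,y,v$, the function
\[\beta(i,j):=[\pi(u^ix),\pi'(u^jy)]v\]
is polynomial on each line on which $i+j$ is constant.

If $(\pi,\pi')=(\pi_+,\pi_-)$, then $\beta(i,j)=0$ for $i\gg0$, $j\ll0$, by \eqref{smooth}. If $(\pi,\pi')=(\pi_\pm,\pi_0)$, the vectors $\pi_0(u^jy)v$ span a finite dimensional space, so $\beta(i,j)=0$ for $\pm i\gg0$ and all $j$. In each case $\beta=0$.

By \eqref{equiv}, it follows that $\pi_\pm$ are representations of $\hat\fb$, with opposite central scalars, and that $\pi_0$ is a representation of $\fb$. They commute with one another and with the other components of $\fs$.

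\smallskip\noindent\textbf{Step 3.} \emph{A tensor product decomposition.}
Let $x$ be a root vector of $\fb$ for a real root $\alpha$. By \eqref{equiv}, the vectors on which $\pi_+(u^nx)$ acts nilpotently form an $\fs$-submodule. By \eqref{smooth} it is nonzero for $n\gg0$, so it is all of $M$.

Since $M$ is integrable, the reflections in real roots lift to operators on $M$. By \eqref{equiv}, conjugation by these operators permutes the images of the root spaces under $\pi_+$. We have $s_{\alpha+nl\delta}s_\alpha(\alpha)=\alpha+2nl\delta$. Hence $\pi_+(x)$ itself is locally nilpotent. In particular, the $\pi_+(h_i)$ are diagonalizable.

Let $0\neq v\in M$. By \eqref{smooth}, the elements of large degree form an ideal of finite codimension in $\hat\fb^+$ that kills $v$ under $\pi_+$. By (F1) and (F2), $v$ generates a finite dimensional $\hat\fb^+$-module. By Lie's theorem, this module contains a nonzero vector killed by all $\pi_+(x_i^+)$. So $\pi_+$ has a highest weight vector, of some dominant integral weight $\Lambda$. Any such vector generates a copy of the simple module $V(\Lambda)$ \cite[\S9.10, Cor.~10.4]{K}.

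Let $M'$ be the space of these vectors. Then $V(\Lambda)\ot M'$ embeds in $M$, and its image is $\fs$-stable, so it equals $M$. The same argument, applied to $\pi_-$ on $M'$, gives
\[M\simeq V(\Lambda)\ot V(\Lambda')^*\ot M''.\]
Here $V(\Lambda')^*$ is the simple module of lowest weight $-\Lambda'$, and $\Lambda,\Lambda'$ have the same level. The representations $\pi_+$ and $\pi_-$ act on the first and second factors. The representation $\pi_0$ and the other components act on $M''$. Since $M$ is simple, so is the $\fb$-module $P:=V(\Lambda)\ot V(\Lambda')^*$.

\smallskip\noindent\textbf{Step 4.} \emph{$P$ has a nonzero finite dimensional quotient.}
The weight $\mu:=\Lambda-\Lambda'$ has level zero, so it is a functional on $\fh\cap\sB$. It is integral on the coroots of all real roots. Choose a $\sigma$-stable Borel subalgebra of $\sB$, containing $H\cap\sB$, such that $\mu$ is nonnegative on the coroots of the real roots with positive $\fh$-weight.

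For a $\sigma$-orbit $O$ of simple roots of $\sB$, let $h_O$ be the sum of the corresponding simple coroots. The $h_O$ form a basis of $\fh\cap\sB$. Each is the coroot of a real root with positive $\fh$-weight. To see this, take a $\sigma$-eigenvector in the span of the root vectors of $O$, or take their bracket if $O$ consists of two adjacent roots. So $\mu(h_O)\in\Z^{\geq0}$, and $\mu$ is the restriction of a dominant integral weight of $\sB$. Let $F$ be the corresponding simple $\sB$-module, with highest weight vector $v_0$. Let $\fb$ act on $F$ by evaluation at $t=1$.

For each $i$, one of $x_i^\pm$ kills $v_0$, and $-\mu(h_i)\leq\Lambda'(h_i)$. Hence $(x_i^+)^{\Lambda'(h_i)+1}v_0=0$. By \cite[Cor.~10.4]{K}, there is a $\hat\fb^+$-homomorphism $\varphi:V(\Lambda')^*\to F$ sending the lowest weight vector to $v_0$. It is a highest weight vector of weight $\Lambda$ in $\Hom_\C(V(\Lambda')^*,F)$. Restricting $\varphi$ to the finite dimensional submodules for the $i$-th copy of $\mathfrak{sl}_2$ shows that $(x_i^-)^{\Lambda(h_i)+1}\varphi=0$. So $\varphi$ generates a copy of $V(\Lambda)$, and we obtain a nonzero homomorphism $P\to F$.

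As $P$ is simple, it is finite dimensional. Thus $\Lambda=\Lambda'=0$ and $\pi_\pm=0$.
\end{proof}

\begin{Thm}\label{core}
A simple integrable $\fg$-module $M$ is either finite dimensional or isomorphic to $\Ind_{\fg_0}^\fg N$, where $N$ is a finite dimensional simple $\fg_0$-module that is not recurrent.
\end{Thm}

\begin{proof}
Suppose that $M$ is infinite dimensional. By Propositions~\ref{primitive} and~\ref{induced}, $M\simeq\Ind_{\fg_0}^\fg N$ with $N$ simple and integrable. The subalgebra $\fz$ acts on $N$ by scalars, so $N$ is finite dimensional by Proposition~\ref{even}. If $N$ were recurrent, Lemma~\ref{basic}(ii) would give $p\fg_0N=0$ for some $p\neq0$. Induction along $\fg_0/p\fg_0\sub\fg/p\fg$ would then give a nonzero finite dimensional quotient of $M$.
\end{proof}

\section{Zero-level integrable modules}

For an $\LL_0$-module $Y$ we write $\Ind Y:=U(\LL)\ot_{U(\LL_0)}Y$. Its PBW filtration has quotients $\Lambda^j(\fg_1)\ot Y$. For a functional $\boldsymbol f$ on the real span of $R$, let $\LL^+_{\boldsymbol f}$ be the sum of the root spaces $\LL^\alpha$ with $\boldsymbol f(\alpha)>0$. A simple weight module $V$ is \emph{parabolically induced} with respect to $\boldsymbol f\neq0$ if it is a quotient of a module induced from a simple module over $\bigoplus_{\boldsymbol f(\alpha)=0}\LL^\alpha$ on which $\LL^+_{\boldsymbol f}$ acts trivially. It is standard that this happens exactly when $\LL^+_{\boldsymbol f}$ kills a nonzero vector of $V$.

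\begin{lem}\label{socle}
Let $N$ be a finite dimensional simple $\fg_0$-module that is not recurrent. Every $\LL_0$-submodule of $\Ind L_b(N)$ with finite dimensional weight spaces is contained in $L_b(N)$.
\end{lem}

\begin{proof}
Suppose that such a submodule contains a weight vector $v$ with nonzero leading term
\[\bar v\in\Lambda^j(\fg_1)\ot N\ot\C[\tau^{\pm1}],\qquad j\geq1.\]
Choose a homogeneous $J\in\fz$ with $\chi(J)\neq0$. Its degree $s$ is nonzero by (G1). We assume $s>0$; the other case is symmetric. Let $\tau^i$ be the highest power of $\tau$ in $\bar v$, and let $v_0\in\Lambda^j(\fg_1)\ot N$ be its coefficient.

The image of $v_0$ under comultiplication in $\fg_1\ot\Lambda^{j-1}(\fg_1)\ot N$ is nonzero. No nonzero element of $\fg_1$ commutes with $\fs$. So some real root vector $x\in\fs$, acting on the first factor, does not kill this image. For $n\gg0$, the element $u^{-n}x$ sends the finitely many vectors of $\fg_1$ that occur in $v_0$ into degrees that do not occur in $v_0$. Hence $(u^{-n}x\ot1)v_0\neq0$.

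The vectors $(u^{-ns}x)J^{ln}v$ all have the same weight. For $n\gg0$, the highest power of $\tau$ in the leading term of this vector is $\tau^{i+lns}$, with coefficient $\chi(J)^{ln}(u^{-ns}x\ot1)v_0\neq0$. So infinitely many of these vectors are linearly independent, which is a contradiction.
\end{proof}

\begin{Thm}\label{main}
Let $\LL$ be a twisted affine Lie superalgebra with nonsingular roots. Let $V$ be a simple integrable weight $\LL$-module of level zero, with arbitrary weight multiplicities. Then exactly one of the following holds.
\begin{itemize}
\item[(I)] $V$ is isomorphic to a submodule of $L_b(M)$, for some $b\in\C$ and some finite dimensional simple $\fg$-module $M$. In this case $V$ is admissible, and it is parabolically induced from a simple module over $\bigoplus_{k\in\Z}\LL^{k\delta}$.
\item[(II)] $V\simeq\Ind Y$, where $Y$ is a simple $\LL_0$-submodule of $L_b(N)$, for some $b\in\C$ and some finite dimensional simple $\fg_0$-module $N$ that is not recurrent. In this case every nonzero weight space of $V$ is infinite dimensional, and $V$ is not parabolically induced with respect to any nonzero functional.
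\end{itemize}
Conversely, the modules $L_b(M)$ in \textup{(I)} are integrable of level zero. Every module $\Ind Y$ as in \textup{(II)} is simple and integrable of level zero, and $\Ind Y\simeq\Ind Y'$ if and only if $Y\simeq Y'$.
\end{Thm}

\begin{proof}
\textbf{Step 1.} \emph{$V$ belongs to one of the two families.}
The eigenvalues of $d$ on $V$ lie in one coset $b+\Z$. Any nonzero homogeneous weight vector generates $V$ over $\fg$. So $V$ has a simple $\fg$-quotient $M$, which is integrable. Write $v\mapsto\bar v$ for the quotient map. Sending $v$ to $\bar v\ot\tau^j$ when $dv=(b+j)v$ gives an embedding $V\sub L_b(M)$. If $M$ is finite dimensional, we are in case (I).

Otherwise $M\simeq\Ind_{\fg_0}^\fg N$ as in Theorem~\ref{core}, and $L_b(M)\simeq\Ind L_b(N)$. Since $V$ maps onto $M$, we have $L_b(M)=\sum_j\tau^jV$. This is a sum of simple submodules, so $L_b(M)$ is semisimple.

Let $Y$ be a submodule of $L_b(N)$. There is a projection of $\Ind L_b(N)$ onto $\Ind Y$. By Lemma~\ref{socle}, it maps $L_b(N)$ into $L_b(N)\cap\Ind Y=Y$. So $L_b(N)$ is semisimple; write $L_b(N)=\bigoplus_iY_i$ with each $Y_i$ simple. By the same lemma, an idempotent endomorphism of $\Ind Y_i$ preserves $Y_i$, so it is $0$ or $1$. Thus the semisimple module $\Ind Y_i$ is simple. Hence $V\simeq\Ind Y_i$ for some $i$.

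\smallskip\noindent\textbf{Step 2.} \emph{Properties of the two families.}
In case (I) the multiplicities are at most $\dim M$, and $V$ has finitely many $\fh$-weights. Choose $\boldsymbol f$ with $\boldsymbol f(\delta)=0$ and $\boldsymbol f(\alpha)\neq0$ for $\alpha\in R\setminus\Z\delta$. Fix a weight $\lambda_0$ of $V$, and take a weight $\lambda$ that maximizes $\boldsymbol f(\lambda-\lambda_0)$. Then $\LL^+_{\boldsymbol f}$ kills $V^\lambda$.

In case (II), let $v\neq0$ be a weight vector. Its leading term involves only finitely many odd roots. Let $x,y$ be odd root vectors for opposite roots. By the PBW theorem, the vectors $(u^nx)(u^{-n}y)v$, $n\gg0$, are linearly independent, and they have the same weight as $v$.

For the same reason, a nonzero vector is killed by the odd root vectors of only finitely many roots. The set of odd roots is symmetric, is stable under $\pm l\delta$, and has the same span as $R$. So a nonzero functional $\boldsymbol f$ is positive on infinitely many odd roots, and $\LL^+_{\boldsymbol f}$ kills no nonzero vector.

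\smallskip\noindent\textbf{Step 3.} \emph{The converse.}
Real root vectors shift $\fh$-weights, so they act nilpotently on loop modules of finite dimensional modules. They act locally nilpotently on each $\Lambda^j(\fg_1)\ot Y$. Hence all the modules in question are integrable of level zero.

Let $Y\sub L_b(N)$ be as in (II). The cyclic module $\Ind Y$ has a simple quotient $V$, and $Y$ embeds in $V$. Suppose that $V\sub L_{b'}(M)$ with $M$ finite dimensional. By Lemma~\ref{basic}(ii), $p\fg M=0$ for some $p=\sum_{j=0}^sp_ju^j$ with $p_0\neq0$. Let $J$ be a homogeneous generator of the $A$-module $\fz$, and put $J_n:=u^nJ$. On $L_{b'}(M)$ the operators $J_n$ and $\tau$ commute, and
\[\sum_{j=0}^sp_j\tau^{-lj}J_{n+j}=0\qquad(n\in\Z).\]
By Cramer's rule, for all integers $n_0,\dots,n_s$ the element $\det(J_{n_i+j})_{0\leq i,j\leq s}$ of $U(\fz)$ kills $L_{b'}(M)$. So it kills $Y$. But on $L_b(N)$ it acts as $\det(\chi(J_{n_i+j}))$ times a power of the shift. So all these scalar determinants vanish, and the $s+1$ sequences $(\chi(J_{n+j}))_{n\in\Z}$, $0\leq j\leq s$, are linearly dependent. This says that $N$ is recurrent, a contradiction.

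By Step~1, therefore, $V\simeq\Ind Y'$ with $Y'$ as in (II). By Lemma~\ref{socle}, the map $\Ind Y\to\Ind Y'$ sends $Y$ into $Y'$, hence isomorphically onto $Y'$. So this map is an isomorphism, and $\Ind Y$ is simple. The same argument proves the isomorphism criterion.
\end{proof}

\begin{cor}
For $\LL$ and $V$ as in Theorem~\ref{main}, the following are equivalent:
\begin{itemize}
\item[(1)] some nonzero weight space of $V$ is finite dimensional;
\item[(2)] $V$ is admissible;
\item[(3)] $V$ is parabolically induced with respect to some nonzero functional;
\item[(4)] $V$ is parabolically induced from a simple module over $\bigoplus_{k\in\Z}\LL^{k\delta}$.
\end{itemize}
These conditions hold for every simple integrable weight module of level zero if and only if $\LL$ is of type $D(m+1,n)^{(2)}$, $A(2n-1,2n-1)^{(2)}$ or $A(2n,2n)^{(4)}$.
\end{cor}

\begin{proof}
Each condition holds in case (I) and fails in case (II). The listed types are those with $\sZ=0$, and for them case (II) does not occur.

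Suppose that $\sZ=\C J\neq0$, and put $a:=l/2$. Then $\fz$ is spanned by the $J\ot t^j$ with $j\equiv a\pmod l$. Let $\chi$ take the value $1$ on $J\ot t^{\pm a}$ and the value $0$ on the other basis vectors. Let $N$ be the one dimensional module on which $\fs$ acts by zero and $\fz$ acts by $\chi$. A nonzero sequence with finite support satisfies no linear recurrence, so $N$ is not recurrent. The submodule $Y=\C[\tau^{\pm a}]$ of $L_0(N)$ is simple. Hence
\[\Ind Y\simeq\Lambda(\fg_1)\ot\C[\tau^{\pm a}]\]
is a simple integrable module of level zero for which all four conditions fail.
\end{proof}

\begin{rem}\label{limit}
The twisted affine Lie superalgebras without nonsingular roots are those with $\sG=\mathfrak{sl}(1|N)$ or $\sG=\mathfrak{osp}(2|2n)$. There $\sS$ is simple, so the sign argument of Proposition~\ref{primitive} is not available. For $\mathfrak{osp}(2|2n)$, property (G2) fails as well. We do not know whether Theorem~\ref{main} holds for these types. Their finite weight modules are covered by the main theorem of \cite{KRY}.
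\end{rem}

\end{document}
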